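\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frac}{Frac}
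\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Relative big polynomial rings over an arbitrary domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a domain with fraction field $K$, let $\cR$ be the graded inverse limit of the rings $K[x_1,\ldots,x_n]$, and let $\cR^\flat$ consist of the elements of $\cR$ that have a common denominator in $A$. Snowden proved that $\cR$ is a polynomial algebra over $\cR^\flat$ when $A=\bC\ps{t}$. We determine exactly which domains have this property. All domains of characteristic~$0$ do; in characteristic~$p$ there is a single obstruction, which can occur even when $K$ is perfect. We also show that the graded inverse limit of the rings $A[x_1,\ldots,x_n]$ is coherent, and is a filtered colimit of polynomial algebras, for every noetherian ring $A$. These results answer the three questions posed by Snowden.
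\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of results}

For a commutative ring $A$, write $\cR(A)$ for the inverse limit of the rings $A[x_1,\ldots,x_n]$, taken among graded rings with $\deg x_i=1$. Its elements are the formal sums $\sum c_e x^e$ of bounded degree with $c_e\in A$. A domain $A$ with fraction field $K$ gives rise to three rings:
\begin{itemize}
\item $\cR=\cR(K)$, where the coefficients are arbitrary;
\item $\cR^+=\cR(A)$, where the coefficients are integral;
\item $\cR^\flat=K\otimes_A\cR^+$, where the coefficients have a common denominator.
\end{itemize}
Snowden \cite[Theorem~1.1]{Sn} proved that $\cR$ is a polynomial algebra over $\cR^\flat$ when $A=\bC\ps{t}$, and asked if this is so whenever $K$ is perfect. We decide the matter for every domain. In characteristic $p>0$, the answer depends on the following condition.
\begin{itemize}
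\item[(F)] Every countable subset of $A$ that spans a finite dimensional $K^p$-subspace of $K$ is contained in a finitely generated $A^p$-submodule of $K$.
\end{itemize}
For a graded ring $S$, put $Q(S)=S_+/S_+^2$. A homogeneous element of $S_+$ has \emph{finite strength} in $S$, in the sense of Ananyan--Hochster \cite{AH}, if it vanishes in $Q(S)$.

\begin{theorem}\label{thm:main}
Let $A$ be any domain. Then $\cR^\flat$ is a polynomial $K$-algebra and $\cR$ is a free $\cR^\flat$-module. Moreover, the following are equivalent:
\begin{enumerate}
\item $\cR$ is a polynomial algebra over $\cR^\flat$.
\item The map $Q(\cR^\flat)\to Q(\cR)$ is injective; that is, finite strength descends from $\cR$ to $\cR^\flat$.
\item Either $K$ has characteristic $0$, or it has characteristic $p$ and $A$ satisfies {\rm (F)}.
\end{enumerate}
When these hold, any homogeneous lift of a basis of $Q(\cR)/Q(\cR^\flat)$ freely generates $\cR$ over $\cR^\flat$.
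\end{theorem}

Snowden's question therefore has a positive answer in characteristic~$0$. It has a negative answer in general, since (F) can fail when $K$ is perfect (Example~\ref{ex:perfect}). For noetherian rings, (F) is close to a classical condition. Recall that a domain is \emph{Japanese} if its integral closure in each finite extension of its fraction field is a finite module; excellent domains are examples.

\begin{corollary}\label{cor:japanese}
Let $A$ be a noetherian domain. If $A$ is Japanese then $\cR$ is a polynomial algebra over $\cR^\flat$. If $A$ is normal then the converse holds.
\end{corollary}

The proof of Theorem~\ref{thm:main} uses very little about $\cR^\flat$. Call a graded $K$-subalgebra of $\cR(K)$ \emph{stable} if it is closed under all Hasse derivatives. In characteristic~$0$, this just means that it is closed under the operators $\partial/\partial x_i$. In characteristic $p$, write $KS^p$ for the $K$-span of the $p$th powers in $S$.

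\begin{theorem}\label{thm:stable}
Let $K$ be a field and let $S$ be a stable subalgebra of $\cR=\cR(K)$. Then $S$ is a polynomial $K$-algebra and $\cR$ is a free $S$-module. The following are equivalent:
\begin{enumerate}
\item $\cR$ is a polynomial algebra over $S$.
\item The map $Q(S)\to Q(\cR)$ is injective.
\item Either $K$ has characteristic $0$, or it has characteristic $p$ and $S\cap K\cR^p=KS^p$.
\end{enumerate}
\end{theorem}

The idea is to apply a linear functional $\lambda$ on $S$ to each Taylor coefficient of $f\in S$. This produces a new element $D_\lambda f$ of $\cR$. No continuity is required of $\lambda$, so we may take it dual to any one of a set of generators. The resulting operators act on the generators in a triangular way, and they can be used much as one uses partial derivatives in a polynomial ring.

\subsection{Additional results on $\cR^+$}

Snowden observed that $\cR^+$ is not a polynomial $A$-algebra when $A=\bC\ps{t}$, and asked for a precise sense in which it resembles one. We give two answers, valid over every noetherian ring.

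\begin{theorem}\label{thm:flat}
Let $A$ be a noetherian ring and $R=\cR(A)$. Then $Q(R)$ is a flat $A$-module, and the natural map $\Sym_A Q(R)\to\bigoplus_n R_+^n/R_+^{n+1}$ is an isomorphism. Moreover, $R$ is a filtered colimit of graded polynomial $A$-algebras in finitely many variables.
\end{theorem}

In particular, for a noetherian domain, $Q(\cR^+)$ embeds in $K\otimes_A Q(\cR^+)=Q(\cR^\flat)$. Under the conditions of Theorem~\ref{thm:main}, finite strength thus descends from $\cR$ all the way to $\cR^+$. For $A=\bC\ps{t}$ this is shown in \cite[\S 6]{Sn}.

\begin{theorem}\label{thm:coherent}
Let $A$ be a noetherian ring.
\begin{enumerate}
\item The ring $\cR(A)$ is coherent.
\item If $A$ is a domain and $I\subset\cR^+$ is a finitely generated ideal, then its saturation $I\cR^\flat\cap\cR^+$ is finitely generated.
\item If $A$ is regular, then every finitely presented $\cR(A)$-module has finite projective dimension.
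\end{enumerate}
\end{theorem}

The main technical theorem of \cite{Sn} says that over $\bC\ps{t}$ a saturation needs only finitely many generators in each degree, and that paper asks if finitely many suffice altogether. Part~(b) shows that they do. Corollary~\ref{cor:sat} gives the statement in the precise setting of the question.

\subsection{Relation to earlier work}

Erman, Sam and Snowden \cite{ESS1} proved that $\cR$ and $\cR^\flat$ are polynomial rings, under perfectness assumptions in characteristic $p$. In \cite{ESS2} they removed the assumption for $\cR$, and treated $\cR^\flat$ under a hypothesis on $A$ that does not cover all the rings arising in their geometric proof of Stillman's conjecture. The use of finite dimensional $K^p$-subspaces, as in (F), goes back to that paper. Proposition~\ref{prop:poly} below needs no hypothesis, and includes a short proof of the polynomiality of $\cR$ over any field.

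The application to image closures that motivated \cite{Sn} was later obtained by other means in \cite{BDES}. Bik, Draisma, Lampert and Ziegler \cite{BDLZ} showed, in characteristic zero or larger than the degree, that a form of small border strength is a polynomial in a controlled number of its derivatives. This is a quantitative relative of the characteristic~$0$ case of Theorem~\ref{thm:stable}.

Our operators $D_\lambda$ are modeled on the invariant operators of a Hopf algebra, and Propositions~\ref{prop:poly} and~\ref{prop:free} parallel the structure and freeness theorems in \cite{MM}. Those theorems do not apply directly, since $f(x+y)$ need not lie in $\cR\otimes\cR$. The elimination of variables in \S\ref{s:local} and the spreading out of resolutions in \S\ref{s:coherent} follow \cite[\S 5]{ESS1} and \cite[\S\S 3, 7]{Sn}.

\subsection{Open problems}

Two questions remain concerning Theorem~\ref{thm:coherent}.
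\begin{itemize}
\item For which non-noetherian rings $A$ is $\cR(A)$ coherent? It is not enough for $A$ to be coherent (Remark~\ref{rmk:val}).
\item Our proof gives no bound on the degrees of the generators of a saturation. What data about the ideal control these degrees?
\end{itemize}

\subsection{Outline}

We prove Theorem~\ref{thm:stable} in \S\ref{s:stable}, and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:japanese} in \S\ref{s:main}. The remaining sections concern noetherian $A$. Theorem~\ref{thm:flat} is proved in \S\ref{s:flat}. In \S\ref{s:local} we show that many localizations of $\cR(A)$ are noetherian, which is the main step toward Theorem~\ref{thm:coherent}. That theorem is proved in \S\ref{s:coherent}.

\section{Stable subalgebras}\label{s:stable}

Fix a field $K$, put $\cR=\cR(K)$, and let $\epsilon\colon\cR\to K$ be the constant term. For a finitely supported multi-index $e$, the \emph{Hasse derivative} $\partial^e f$ is the coefficient of $y^e$ in $f(x+y)$. We have
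\begin{equation}\label{eq:taylor}
\partial^e(fg)=\sum_{e'+e''=e}\partial^{e'}(f)\,\partial^{e''}(g),\qquad f=\sum_e\epsilon(\partial^e f)\,x^e.
\end{equation}
In characteristic $p$, the element $\partial^e(g^p)$ equals $(\partial^{e/p}g)^p$ if $p\mid e$, and vanishes otherwise.

Let $S\subset\cR$ be stable. A \emph{system of variables} of $S$ is a set of homogeneous elements lifting a basis of $Q(S)$; such a set generates $S$ as a $K$-algebra. Given a linear map $\lambda\colon S\to K$ that vanishes outside a single degree $m$, define
\[
D_\lambda\colon S\to\cR,\qquad D_\lambda f=\sum_e\lambda(\partial^e f)\,x^e .
\]
This map is $K$-linear and lowers degrees by $m$. For homogeneous $f$, we have
\begin{equation}\label{eq:triangular}
D_\lambda f=\lambda(f)\quad\text{whenever }\deg f\le m.
\end{equation}

\begin{lemma}\label{lem:D}
Let $\lambda$ be as above.
\begin{enumerate}
\item If $m>0$ and $\lambda$ kills $S_+^2$, then $D_\lambda$ is a derivation.
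\item If $S'\subset S$ is stable and $\lambda$ kills $S'_+S$, then $D_\lambda$ is $S'$-linear.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) we have $\lambda(uv)=\epsilon(u)\lambda(v)+\lambda(u)\epsilon(v)$ for $u,v\in S$. In case (b) we have $\lambda(uv)=\epsilon(u)\lambda(v)$ for $u\in S'$ and $v\in S$. To compute $D_\lambda(fg)$, apply these with $u=\partial^{e'}f$ and $v=\partial^{e''}g$, and use \eqref{eq:taylor}.
\end{proof}

\begin{proposition}\label{prop:poly}
Any system of variables $\{g_i\}$ of a stable subalgebra $S$ is algebraically independent over $K$.
\end{proposition}

\begin{proof}
Suppose not. Give the indeterminate $T_i$ the degree of $g_i$, and let $F\in K[T_i]$ be a non-zero homogeneous relation of least degree. Put $F_i=\partial F/\partial T_i$.

Assume that some $F_i$ is non-zero, and choose such an $i$ with $\deg g_i$ maximal. Let $\lambda$ be the coefficient of $g_i$ in $Q(S)$. By \eqref{eq:triangular}, $D_\lambda g_j=\delta_{ij}$ for all $j$ with $F_j\ne0$. Lemma~\ref{lem:D}(a) gives
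\[
0=D_\lambda F(g)=\sum_j F_j(g)\,D_\lambda g_j=F_i(g),
\]
contradicting the minimality of $F$.

Thus all $F_i$ vanish. As $F$ is not constant, $K$ has characteristic $p$, and we can write $F=\sum_j c_jG_j^p$, where the $G_j$ are non-zero and homogeneous and the $c_j\in K$ are linearly independent over $K^p$. The coefficients of $G_j(g)^p\in\cR$ lie in $K^p$. So the equation $\sum c_jG_j(g)^p=0$ forces $G_j(g)=0$ for every $j$. This again contradicts minimality.
\end{proof}

\begin{proposition}\label{prop:free}
If $S'\subset S$ are stable subalgebras, then $S$ is a free $S'$-module.
\end{proposition}

\begin{proof}
Let $\{b_i\}$ be a homogeneous lift of a basis of $S/S'_+S$. It generates $S$ over $S'$, by the graded Nakayama lemma. Suppose $\sum s_jb_j=0$ is a non-trivial relation. Choose $i$ with $s_i\neq0$ and $\deg b_i$ maximal, and let $\lambda$ be the coefficient of $b_i$ in $S/S'_+S$. Lemma~\ref{lem:D}(b) and \eqref{eq:triangular} give $0=\sum s_jD_\lambda b_j=s_i$, a contradiction.
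\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Only the equivalence remains to be shown. If (b) holds, then a system of variables of $S$ extends to one of $\cR$, and (a) follows from Proposition~\ref{prop:poly}. If (a) holds, then there is an $S$-algebra retraction $\pi\colon\cR\to S$. An element $f=\sum c_jg_j^p$ of $S\cap K\cR^p$ then equals $\pi(f)=\sum c_j\pi(g_j)^p$, which gives (c).

Now assume (c). Suppose inductively that $Q(S)\to Q(\cR)$ is injective in degrees $<d$, and let $f\in S_d\cap\cR_+^2$. We must show that $f\in S_+^2$. Let $Y=\{Y_j\}$ consist of the elements of degree $<d$ in a system of variables of $S$, and extend it to a system of variables $Y\sqcup X$ of $\cR$. The algebra $S'=K[Y]$ is generated by $S_{<d}$, so it is stable and $S'_d\subset S_+^2$.

For a monomial $\mu$ in the variables $X$, let $\lambda_\mu(g)\in K$ be the coefficient of $\mu$ in $g\in\cR=K[X,Y]$, and write $D_\mu\colon\cR\to\cR$ for the associated operator. It is $S'$-linear by Lemma~\ref{lem:D}(b). All Hasse derivatives of $f$ of degree strictly between $0$ and $d$ lie in $S'_+$, so
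\begin{equation}\label{eq:kill}
D_\mu f=0\quad\text{for }0<\deg\mu<d.
\end{equation}

Since $f\in\cR_+^2$, only variables of degree $<d$ occur in $f$. Suppose $\partial f/\partial X_i\neq0$ for some $i$, and choose $\deg X_i$ maximal. The operator $D_{X_i}$ is a derivation that kills $Y$, so \eqref{eq:triangular} gives $D_{X_i}f=\partial f/\partial X_i$. This contradicts \eqref{eq:kill}. Hence $\partial f/\partial X_i=0$ for all $i$. In characteristic~$0$ we conclude that $f\in S'_d$, and we are done.

In characteristic $p$, we conclude that $f=\sum_\alpha Y^\alpha f_\alpha$, where the entries of $\alpha$ are less than $p$ and the $f_\alpha$ are homogeneous elements of $K\cR^p=K[X^p,Y^p]$. The operator $D_\mu$ preserves $K\cR^p$. Indeed, $D_\mu(g^p)=(D_\nu g)^p$ if $\mu=\nu^p$, and $D_\mu(g^p)=0$ if $\mu$ is not a $p$th power. The $Y^\alpha$ are linearly independent over $K\cR^p$, so \eqref{eq:kill} holds for each $f_\alpha$ separately.

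Let $\alpha\ne0$, so that $\deg f_\alpha<d$. Write $f_\alpha=\sum_\nu s_\nu\nu$, with $s_\nu\in S'$ and $\nu$ running over monomials in $X$. Suppose some $\nu\neq1$ occurs, and let $\mu$ be one of largest degree. Then $0=D_\mu f_\alpha=s_\mu$ by \eqref{eq:triangular}, a contradiction. Thus $f_\alpha\in S'$ for all $\alpha\neq0$. It follows that $f-f_0\in S'_d$ and $f_0\in S\cap K\cR^p=KS^p$. Both $f-f_0$ and $f_0$ therefore belong to $S_+^2$.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Hasse derivatives preserve $\cR^+$, so $\cR^\flat$ is stable. Theorem~\ref{thm:stable} applies, and the last sentence of Theorem~\ref{thm:main} follows from Proposition~\ref{prop:poly}. It remains to show that, in characteristic $p$, condition (F) is equivalent to $\cR^\flat\cap K\cR^p=K(\cR^\flat)^p$.

Consider elements of $\cR$ of the form $f=\sum c_ex^{pe}$. The ring $K\cR^p$ consists of those $f$ whose coefficients span a finite dimensional $K^p$-space. The ring $K(\cR^\flat)^p=K(\cR^+)^p$ consists of those $f$ whose coefficients lie in a finitely generated $A^p$-submodule of $K$. If (F) holds and $f\in\cR^\flat\cap K\cR^p$, we scale $f$ into $\cR^+$ and apply (F) to its coefficients, obtaining $f\in K(\cR^\flat)^p$. If $\{a_1,a_2,\ldots\}$ violates (F), then $\sum a_ix_i^p$ lies in $\cR^\flat\cap K\cR^p$ but not in $K(\cR^\flat)^p$.
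\end{proof}

\begin{example}\label{ex:perfect}
For $r\in\bZ[1/p]$, let $\nu(r)$ be the least $n\ge0$ with $p^nr\in\bZ$. The set $M=\{r\mid r\ge\nu(r)\}$ is an additive monoid. It contains $1$ and the numbers $r_n=n+p^{-n}$ for $n\ge1$. Let $A=\mathbf{F}_p[t^r\mid r\in M]$. Its fraction field $K=\mathbf{F}_p(t^{1/p^\infty})$ is perfect.

If (F) held, there would be a non-zero $b\in A$ with $bt^{r_n/p}\in A$ for all $n$. Let $t^s$ be a monomial of $b$. For large $n$ we have $\nu(s+r_n/p)=n+1$, and so $s+r_n/p\ge n+1$. This fails as $n\to\infty$. Hence $\cR$ is not a polynomial algebra over $\cR^\flat$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:japanese}]
A normal noetherian domain of characteristic $0$ is Japanese, so we may assume the characteristic is $p$. For a power $q$ of $p$, consider the statement
\begin{itemize}
\item[$(\mathrm{F}_q)$] $V\cap A^{1/q}$ is a finite $A$-module for every finite dimensional $K$-subspace $V\subset K^{1/q}$.
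\end{itemize}
An $A$-module is finite if all of its countably generated submodules are. Taking $p$th roots, we see that (F) is equivalent to $(\mathrm{F}_p)$. If $A$ is Japanese then $(\mathrm{F}_p)$ holds, since $V\cap A^{1/p}$ lies in the integral closure of $A$ in $K(V)$.

Next, $(\mathrm{F}_p)$ and $(\mathrm{F}_q)$ imply $(\mathrm{F}_{pq})$. To see this, let $V\subset K^{1/pq}$ be finite dimensional. Applying $(\mathrm{F}_p)$ to $A^{1/q}\cong A$, we find a $K^{1/q}$-basis $\{c_j\}$ of $K^{1/q}V$ such that $V\cap A^{1/pq}\subset\bigoplus A^{1/q}c_j$. The coordinate functions $\pi_j$ of this basis embed $V\cap A^{1/pq}$ into $\bigoplus_j(\pi_j(V)\cap A^{1/q})$, which is finite by $(\mathrm{F}_q)$.

Finally, suppose $A$ is normal and satisfies (F). Its integral closure in a finite extension $L\subset K^{1/q}$ is $L\cap A^{1/q}$, which is finite by the above. For a noetherian domain of characteristic $p$, it suffices to test the Japanese property on purely inseparable extensions \cite[Tag~032N]{stacks}.
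\end{proof}

\section{Flatness}\label{s:flat}

Unless otherwise stated, $A$ is now a noetherian ring and $R=\cR(A)$. For an $A$-algebra $V$ we put $R_V=V\otimes_AR$. Thus $R_K=\cR^\flat$ when $A$ is a domain with fraction field $K$.

Each graded piece of $R$ is a product $A^\Lambda$. The map $M\otimes_AA^\Lambda\to M^\Lambda$ is bijective for finite modules $M$, and hence injective for all $M$. It follows that $R$ is flat over $A$, and that $R/IR=\cR(A/I)$ for each ideal $I$. It also follows that, for any homomorphism from $A$ to a field $\kappa$, the \emph{fiber} $R_\kappa$ is a stable subalgebra of $\cR(\kappa)$. By Proposition~\ref{prop:poly}, \emph{every fiber of $R$ is a polynomial ring}.

We need two fiber criteria that require no finiteness except on the base. Criteria of this kind are known (see \cite{HNS}); we include the short proofs.

\begin{lemma}\label{lem:fiber}
In the following, $\kappa$ runs over the residue fields of all primes of $A$.
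\begin{enumerate}
\item Let $u\colon M\to N$ be a map of flat $A$-modules such that each $u\otimes\kappa$ is injective. Then $u$ is injective and has flat cokernel.
\item Let $B\to C$ be a map of flat $A$-algebras such that each $B\otimes\kappa\to C\otimes\kappa$ is flat. Then $B\to C$ is flat.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $M/\fp M\subset M\otimes\kappa(\fp)$, the map $u\otimes A/\fp$ is injective for each prime $\fp$. Using prime filtrations and flatness, $u\otimes E$ is injective for each finite module $E$. The claim follows.

(b) Call a $B$-module $E$ \emph{good} if $\Tor_i^B(C,E)=0$ for all $i>0$. Suppose that some module is not good, and let $\fp\subset A$ be maximal among the ideals that kill such a module $E$. If $bc\in\fp$ with $b,c\notin\fp$, then $bE$ and $E/bE$ are good, and so is $E$. Hence $\fp$ is prime. Put $\kappa=\kappa(\fp)$. The kernel and cokernel of $E\to E\otimes\kappa$ are directed unions of modules killed by ideals larger than $\fp$, so they are good. As $B$ and $C$ are flat over $A$, we have $\Tor_i^B(C,E\otimes\kappa)=\Tor_i^{B\otimes\kappa}(C\otimes\kappa,E\otimes\kappa)$, so $E\otimes\kappa$ is good. The long exact sequences now show that $E$ is good, a contradiction.
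\end{proof}

\begin{proposition}\label{prop:basechange}
For any map $A\to A'$ of noetherian rings, $A'\otimes_A\cR(A)\to\cR(A')$ is flat.
\end{proposition}

\begin{proof}
Both rings are flat over $A'$. Over a residue field $\kappa$ of $A'$, the map becomes an inclusion of stable subalgebras of $\cR(\kappa)$. Apply Proposition~\ref{prop:free} and Lemma~\ref{lem:fiber}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Put $Q=Q(R)$. Fix $d\geq1$, and assume inductively that $Q$ is flat in degrees $<d$. Let $E^n=(R/R_+^n)_d$. For $n\ge2$ there is an exact sequence
\[
(\Sym^nQ)_d\xrightarrow{\ u_n\ }E^{n+1}\longrightarrow E^n\longrightarrow0.
\]
Its first term involves only $Q_{<d}$, and so is flat. The sequence is compatible with base change, and $u_n\otimes\kappa$ is injective because $R_\kappa$ is a polynomial ring. Starting from the flat module $E^{d+1}=R_d$, Lemma~\ref{lem:fiber}(a) and descending induction on $n$ show that $u_n$ is injective and $E^n$ is flat. Since $E^2=Q_d$, this proves the first two assertions.

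For the last assertion, let $P$ be a polynomial $A$-algebra in finitely many variables of positive degree, let $\phi\colon P\to R$ be a graded map, and let $g\in\ker\phi$ be homogeneous. It suffices to factor $\phi$ through another such algebra $P'$ in which $g$ becomes zero. Indeed, such algebras are then cofinal among the finitely presented connected graded algebras mapping to $R$. By iteration, it suffices to show that if $g\in P_+^n$ with $n\geq1$, then we can arrange for $g$ to map into $(P'_+)^{n+1}$.

The class of $g$ in $\Sym^nQ(P)$ vanishes in $\Sym^nQ=R_+^n/R_+^{n+1}$. By Lazard's theorem \cite{Laz}, each $Q_d$ is a filtered colimit of finite free modules. Hence $Q(P)\to Q$ factors through a finite free positively graded module $L$ such that this class vanishes in $\Sym^nL$. Lift $L\to Q$ to a graded map $\sigma\colon L\to R_+$. For each variable $T$ of $P$, with image $\ell_T\in L$, write $\phi(T)=\sigma(\ell_T)+\sum_iu_{T,i}v_{T,i}$ with homogeneous $u_{T,i},v_{T,i}\in R_+$. Let $P'=\Sym(L)[U_{T,i},V_{T,i}]$, with its evident map to $R$, and send $T$ to $\ell_T+\sum_iU_{T,i}V_{T,i}$. This is the required factorization.
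\end{proof}

\section{Heights and localizations}\label{s:local}

Let $P$ be a polynomial ring over a field, in any number of variables. A prime of $P$ has finite height if and only if it is extended from a finite variable subring, and extension preserves height \cite[Propositions~3.2 and~3.3]{ESS1}. In particular, the localization at such a prime is a noetherian regular local ring. The unit ideal has height $\infty$ by convention.

\begin{lemma}\label{lem:elim}
Let $I$ be an ideal of $P[x]$. Then $\hgt(I)\le\hgt(I\cap P)+1$, with equality if $I$ contains a monic polynomial.
\end{lemma}

\begin{proof}
Let $\fq$ be a minimal prime of $I\cap P$ of finite height. Since $P/(I\cap P)\subset P[x]/I$, some prime $\fQ\supset I$ contracts to $\fq$. As $P_\fq$ is noetherian, $\hgt\fQ\le\hgt\fq+1$. This gives the inequality. If $I$ contains a monic polynomial, then any prime $\fQ\supset I$ strictly contains $(\fQ\cap P)P[x]$, which gives the reverse inequality.
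\end{proof}

Let $R_{>n}\subset R$ be the subring involving only the $x_i$ with $i>n$, and put $R_{V,>n}=V\otimes_AR_{>n}$. Then $R_{>n}\cong R$ and $R_V=R_{V,>n}[x_1,\ldots,x_n]$. In particular, $\GL_n(V)$ acts on $R_V$. Call a sequence $g_1,\ldots,g_h$ in a fiber $R_\kappa$ \emph{triangular} if each $g_i$ is a monic polynomial in $R_{\kappa,>i}[x_i]$; we count $1$ as monic. By Lemma~\ref{lem:elim}, such a sequence generates an ideal of height at least $h$.

\begin{lemma}\label{lem:normalization}
Let $A$ be a noetherian domain with fraction field $K$. Let $V\supset A$ be a valuation ring of $K$, possibly $K$ itself, with infinite residue field $\kappa$. Let $I\subset R_K$ be an ideal of height $\ge h$. After a change of variables in some $\GL_n(V)$, there are $g_1,\ldots,g_h\in I\cap R_V$ whose images in $R_\kappa$ form a triangular sequence.
\end{lemma}

\begin{proof}
We may assume $h\ge1$, so there is a non-zero $f\in I\cap R$. The ideal of $A$ generated by the coefficients of $f$ is generated by finitely many of them, say $c_1,\ldots,c_s$, and so $f=\sum c_jf_j$ with $f_j\in R$. Let $c$ be a $c_j$ of least valuation. Then $g_1=f/c$ lies in $R_V$, and its image in $R_\kappa$ is non-zero. As $\kappa$ is infinite, the top degree form of this image is non-zero at a non-zero point of some $\kappa^n$. Move this point to $(1,0,\ldots,0)$ by an element of $\GL_n(V)$, and scale $g_1$ by a unit. Its image is now monic in $x_1$.

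By Lemma~\ref{lem:elim}, the ideal $I\cap R_{K,>1}$ has height $\ge h-1$. We obtain $g_2,\ldots,g_h$ by induction, using a change of the variables $x_2,x_3,\ldots$, which keeps the image of $g_1$ monic.
\end{proof}

\begin{proposition}\label{prop:generic}
Let $A$ be a noetherian domain, and let $X_1,\ldots,X_r\in R$ be part of a system of variables of $R_K$. Then $R[1/a]$ is flat over $A[1/a][X_1,\ldots,X_r]$ for some non-zero $a\in A$.
\end{proposition}

\begin{proof}
If $K$ is finite then $A=K$, and the claim is clear. Otherwise apply Lemma~\ref{lem:normalization} with $V=K$ to the height $r$ ideal $(X_1,\ldots,X_r)$. Choose $a$ so that the change of variables lies in $\GL_n(A[1/a])$ and the $g_i$ lie in $(X_1,\ldots,X_r)R[1/a]$. In each fiber $R_\kappa$ of $R[1/a]$, the $g_i$ remain triangular, so the $X_i$ generate an ideal of height $\geq r$. They are homogeneous of positive degree, so they form a regular sequence, and $R_\kappa$ is free over the polynomial ring that they generate. Now apply Lemma~\ref{lem:fiber}(b).
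\end{proof}

A prime $\fP$ of $R$ lying over $\fp\subset A$ is \emph{small} if it has finite height in the fiber $R_{\kappa(\fp)}$. The next result is the key to coherence. The case $A=\bC\ps{t}$ is essentially in \cite[\S 7]{Sn}, where it comes down to the fact that $R_{tR}$ is a discrete valuation ring.

\begin{theorem}\label{thm:noeth}
The localization of $R$ at a small prime is noetherian.
\end{theorem}

\begin{proof}
Let $\fP$ be a small prime over $\fp$.

\emph{Step 1: reduction to $\fP=\fp R$.} Let $\kappa=\kappa(\fp)$, and let $\fP'$ be the prime of $R_\kappa$ corresponding to $\fP$. The ideals $(\fP'\cap R_{\kappa,>n})R_\kappa$ form a descending chain of primes inside $\fP'$, so they stabilize. The $n$th one is closed under the Hasse derivatives in $x_1,\ldots,x_n$, so the limit is closed under all Hasse derivatives. Every non-zero element has a Hasse derivative that is a non-zero constant, so the limit is zero. Thus $\fP\cap R_{>n}=\fp R_{>n}$ for some $n$, and $R_\fP$ is a localization of $(R_{>n})_{\fp R_{>n}}[x_1,\ldots,x_n]$. It is therefore enough to show that $R_{\fp R}$ is noetherian.

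\emph{Step 2: reduction to a regular base.} Let $(A',\fm')$ be the completion of $A[z]_{\fp A[z]}$. By Proposition~\ref{prop:basechange}, the local map $R_{\fp R}\to\cR(A')_{\fm'\cR(A')}$ is flat, and hence faithfully flat. So we may replace $(A,\fp)$ by $(A',\fm')$. By Cohen's theorem $A'$ is a quotient of a regular local ring, and $\cR(-)$ preserves surjections. We may thus assume that $(A,\fm,k)$ is a regular local ring with $k$ infinite, and that $\fp=\fm$.

Put $B=R_{\fm R}$, let $\ell=\Frac(R_k)$ be its residue field, and let $C$ be its $\fm$-adic completion. Since $\fm B$ is finitely generated, $C$ is a noetherian local ring with $C/\fm^jC=B/\fm^jB$ \cite[Tags~05GG and~05GH]{stacks}. It is flat over $A$ by the local criterion \cite[Theorem~22.3]{Mat}, and so it is regular, of the same dimension as $A$. We will show that $R\to C$ is flat. Then $B\to C$ is faithfully flat, and $B$ is noetherian.

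By Lemma~\ref{lem:fiber}(b), it is enough to fix a prime $\fq$ of $A$, with residue field $K$, and show that $E=K\otimes_AC$ is flat over $R_K$. Let $\fN$ be a prime of $C$ over $\fq$, and put
\[
D=C/\fN,\qquad d=\dim A/\fq,\qquad e=\dim D.
\]
The ring $E_\fN$ is the quotient of the regular ring $C_\fN$ by a regular sequence generating $\fq A_\fq$. It is therefore Cohen--Macaulay, of dimension $d-e$. Let $\fQ$ be the contraction of $\fN E$ to $R_K$; this is the kernel of $R_K\to\Frac D$.

\emph{Step 3: we have $\hgt\fQ\le d-e$.} If $e=0$, then $\fq=\fm$ and $\fQ=0$. Suppose $e\ge1$. By prime avoidance there are $t_1,\ldots,t_e\in\fm$ that form a system of parameters of $D$. Put $D'=D[t_2/t_1,\ldots,t_e/t_1]$. Parameters are analytically independent \cite[Theorem~14.5]{Mat}, so $D'/\fm D'$ is a polynomial ring over $\ell$ in the images $\tau=(\tau_2,\ldots,\tau_e)$ of the fractions $t_i/t_1$.

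Choose a valuation ring $W$ of $\Frac D$ dominating $D'_{\fm D'}$. Its residue field $\omega$ contains $\ell(\tau)$. The valuation ring $V=W\cap K$ dominates $A/\fq$, and its residue field $\kappa\subset\omega$ contains $k(\tau)$. The dimension inequality \cite[Theorem~15.5]{Mat}, applied to the finitely generated $A/\fq$-subalgebras of $V$, gives $\trdeg_k\kappa\le d-1$. Hence $\trdeg_{k(\tau)}\kappa\le d-e$.

The map $R_K\to\Frac D$ restricts to $R_V\to W$, which induces $R_\kappa\to\omega$. Let $\fJ$ be the kernel of this last map. If $\hgt\fQ\ge h$, then Lemma~\ref{lem:normalization}, applied to $A/\fq$, shows that $\fJ$ contains a triangular sequence of length $h$ after a change of variables. Thus $\hgt\fQ\le\hgt\fJ$.

On the other hand, $\fJ\cap R_{k(\tau)}=0$, because $R_k\subset\ell$ and the $\tau_i$ are algebraically independent over $\ell$. So $\fJ$ survives in the localization $\kappa\otimes_{k(\tau)}\ell(\tau)$ of $R_\kappa$. This ring is integral over a localization of a polynomial ring over $\ell(\tau)$ in at most $d-e$ variables. Hence $\hgt\fJ\le d-e$, as required.

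\emph{Step 4: flatness.} By Step~3, contraction from $E$ to $R_K$ never increases the height of a prime. In particular, $(R_K)_\fQ$ is a noetherian regular local ring. Let $y_1,\ldots,y_h$ be a regular system of parameters for it. Every prime of $E_\fN$ containing the $y_i$ contracts to $\fQ$, and so has height $\ge h$. As $E_\fN$ is Cohen--Macaulay, the $y_i$ form a regular sequence in $E_\fN$. By the local criterion, $E_\fN$ is flat over $(R_K)_\fQ$. This holds for every $\fN$, which completes the proof.
\end{proof}

\section{Coherence and saturation}\label{s:coherent}

\begin{lemma}\label{lem:complex}
Let $A$ be a noetherian domain, and let $\phi\colon F_1\to F_0$ be a map of finite free $R$-modules. Then $\phi$ extends to a bounded complex $F=(\cdots\to F_1\to F_0)$ of finite free modules such that, for some non-zero $a\in A$, the complex $F[1/a]$ is exact in positive degrees and $H_0(F)[1/a]$ is torsion-free over $A$.
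\end{lemma}

\begin{proof}
Choose $X_1,\ldots,X_r\in R$, forming part of a system of variables of $R_K$, such that $\phi$ has entries in $K[X]$. By the syzygy theorem, $\phi$ extends to a finite free resolution over $K[X]$. Scaling the higher differentials gives a complex $F$ over $R$. For suitable $a$, the complex $F[1/a]$ is the base change of a complex $G$ over $A[1/a][X]$. The higher homology of $G$ and the $A$-torsion of $H_0(G)$ are finitely generated $A[1/a][X]$-modules that are torsion over $A$. So they vanish once $a$ is sufficiently divisible. The result now follows from Proposition~\ref{prop:generic}.
\end{proof}

Call an $R$-module $M$ \emph{tame} if there are finitely many small primes $\fP_j$ such that $M\to\bigoplus_jM_{\fP_j}$ is injective. Submodules and extensions of tame modules are tame. A tame $\cR(A/I)$-module is tame as an $R$-module. We write $M[b]$ for the kernel of $b$ on $M$.

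\begin{proposition}\label{prop:coherent}
The ring $R$ is coherent, and every finitely presented $R$-module is tame.
\end{proposition}

\begin{proof}
By noetherian induction, we may assume the result for $R/IR=\cR(A/I)$ for all non-zero ideals $I$ of $A$. We may also assume $A\neq0$.

Suppose first that $bc=0$ with $b,c\in A$ non-zero. The $R$-modules $R/bR$ and $bR\cong R/\Ann_A(b)R$ are coherent, so $R$ is coherent. If $M$ is finitely presented, then $bM$ and $M/bM$ are finitely presented over $R/cR$ and $R/bR$ respectively. They are therefore tame, and so is $M$.

Now suppose $A$ is a domain. Let $\phi$ be a map of finite free modules, with cokernel $M$. Take $F$ and $a$ as in Lemma~\ref{lem:complex}, put $H_i=H_i(F)$, and let $T_i$ be the $A$-torsion submodule of $H_i$. Every element of $T_i$ is killed by a power of $a$, and $T_i=H_i$ for $i>0$. We claim that each $T_i$ is a finitely presented $R/a^kR$-module for some $k$.

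We use descending induction on $i\geq0$, so we may assume that $H_{i+1}=T_{i+1}$ is finitely generated. For each $k$ there is an exact sequence
\[
H_{i+1}\longrightarrow H_{i+1}(F/a^kF)\longrightarrow H_i[a^k]\longrightarrow0.
\]
The ring $R/a^kR$ is coherent, so the middle term is finitely presented over it. Hence the same is true of $H_i[a^k]$. In particular, $H_i[a]$ is tame; let $\fP_1,\ldots,\fP_m$ be small primes that witness this.

By Theorem~\ref{thm:noeth}, the rings $R_{\fP_j}$ are noetherian. So the modules $(T_i)_{\fP_j}$ are finitely generated, and are all killed by a single power $a^k$. The submodule $a^kT_i\cap H_i[a]$ of $H_i[a]$ vanishes at each $\fP_j$, and is therefore zero. But a non-zero submodule of $T_i$ contains a non-zero element killed by $a$. Thus $a^kT_i=0$, so $T_i=H_i[a^k]$, and the claim is proved.

Since $H_1$ is finitely generated, so is $\ker\phi$. As $\phi$ was arbitrary, $R$ is coherent. It remains to show that $M=H_0$ is tame. The claim shows that $T_0$ is tame, and $M/T_0$ embeds in $K\otimes_AM$. This last module is extended from a finite module over a finite variable subring of the polynomial ring $R_K$. It therefore has a finite filtration with quotients $R_K/\fQ$, where $\fQ$ is a prime of finite height. Each of these quotients is tame, and so $M$ is tame.
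\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coherent}]
Part (a) is contained in Proposition~\ref{prop:coherent}. For (b), the module $(I\cR^\flat\cap\cR^+)/I$ is the $A$-torsion submodule of $R/I$, which we showed to be finitely generated in the preceding proof.

Suppose (c) fails. Let $\fp\subset A$ be maximal among the ideals that kill a finitely presented $R$-module $M$ of infinite projective dimension. As in the proof of Lemma~\ref{lem:fiber}(b), $\fp$ is prime. Apply Lemma~\ref{lem:complex} over $A/\fp$ to a presentation of $M$. The terms of the resulting complex $F$ have finite projective dimension over $R$, because $A/\fp$ has finite projective dimension over $A$ and $R$ is flat. The modules $H_i(F)$ with $i>0$ are finitely presented by (a), and are killed by ideals larger than $\fp$. So they have finite projective dimension as well. It follows that $M=H_0(F)$ does too, a contradiction.
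\end{proof}

The saturation question in \cite{Sn} is posed in the following setting. Let $S$ be a polynomial $\bC$-algebra on any set of variables of positive degrees, and put $S\ps{t}=\bigoplus_dS_d\ps{t}$. For an ideal $I$ of this ring, put $\Sat(I)=\bigcup_k(I:t^k)$.

\begin{corollary}\label{cor:sat}
If $I\subset S\ps{t}$ is a finitely generated homogeneous ideal, then $\Sat(I)$ is finitely generated.
\end{corollary}

\begin{proof}
Let $f_1,\ldots,f_r$ be homogeneous generators of $I$. Let $S'\subset S$ be generated by the countably many variables that occur in them, and let $I'=(f_1,\ldots,f_r)S'\ps{t}$.

The space $Q(\cR(\bC))_d$ is infinite dimensional for each $d\geq1$. Indeed, the sums $\sum_{i\in N}x_i^d$ over disjoint infinite sets $N$ are independent in it. This is clear for $d=1$. For $d\geq2$, the partial derivatives of a non-trivial linear combination generate an ideal of infinite height, while those of an element $\sum g_jh_j$ of finite strength lie in the finite height ideal generated by the $g_j$ and $h_j$. Thus $S'$ is a graded retract of the polynomial ring $\cR(\bC)$, and $S'\ps{t}$ is a retract of $\cR(\bC\ps{t})$. By Theorem~\ref{thm:coherent}(b), we have $t^k\Sat(I')\subset I'$ for some $k$.

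Let $g\in\Sat(I)$ be homogeneous. Write $g=\sum_\mu t^{n_\mu}g_\mu\mu$, where $\mu$ runs over monomials in the remaining variables, $g_\mu\in S'\ps{t}$, and $n_\mu\to\infty$. Each $g_\mu$ lies in $\Sat(I')$, so $t^kg_\mu=\sum_ib_{i,\mu}f_i$ with $b_{i,\mu}$ homogeneous. Then
\[
t^kg=\sum_i\Big(\sum_\mu t^{n_\mu}b_{i,\mu}\,\mu\Big)f_i\in I.
\]
Hence $\Sat(I)=(I:t^k)$. Finally, the rule $(b_i)\mapsto t^{-k}\sum b_if_i$ maps the module of relations among the $f_i$ over $S[t]/(t^k)$ onto $(I:t^k)/I$. That module is finitely generated, since $S[t]/(t^k)$ is a polynomial ring over a noetherian ring.
\end{proof}

\begin{remark}\label{rmk:val}
The noetherian hypothesis in Theorem~\ref{thm:coherent} cannot be weakened to coherence. Let $V$ be a valuation ring with a non-unit $b$ and a non-zero element $a\in\bigcap_nb^nV$, and put $f=\sum_nab^{-n}x_n\in\cR(V)$. The degree~$0$ part of the ideal $((a):f)$ is $\bigcap_nb^nV$. This is non-zero and $b$-divisible, so it is not finitely generated. Hence $\cR(V)$ is not coherent.
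\end{remark}

\begin{thebibliography}{BDES}

\bibitem[AH]{AH} T.~Ananyan and M.~Hochster, Small subalgebras of polynomial rings and Stillman's conjecture, \emph{J. Amer. Math. Soc.} \textbf{33} (2020), 291--309.

\bibitem[BDES]{BDES} A.~Bik, J.~Draisma, R.~Eggermont and A.~Snowden, Uniformity for limits of tensors, arXiv:2305.19866.

\bibitem[BDLZ]{BDLZ} A.~Bik, J.~Draisma, A.~Lampert and T.~Ziegler, Strength and partition rank under limits and field extensions, arXiv:2502.10007.

\bibitem[ESS1]{ESS1} D.~Erman, S.~Sam and A.~Snowden, Big polynomial rings and Stillman's conjecture, \emph{Invent. Math.} \textbf{218} (2019), 413--439.

\bibitem[ESS2]{ESS2} D.~Erman, S.~Sam and A.~Snowden, Big polynomial rings with imperfect coefficient fields, arXiv:1806.04208.

\bibitem[HNS]{HNS} P.~H.~Hai, H.~D.~Nguyen and J.~P.~dos Santos, Fiber criteria for flatness and homomorphisms of flat affine group schemes, arXiv:2401.02006.

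\bibitem[La]{Laz} D.~Lazard, Autour de la platitude, \emph{Bull. Soc. Math. France} \textbf{97} (1969), 81--128.

\bibitem[Ma]{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[MM]{MM} J.~Milnor and J.~Moore, On the structure of Hopf algebras, \emph{Ann. of Math.} \textbf{81} (1965), 211--264.

\bibitem[Sn]{Sn} A.~Snowden, Relative big polynomial rings, \emph{J. Commut. Algebra} \textbf{15} (2023), 595--607. Numbering follows arXiv:2002.09665.

\bibitem[SP]{stacks} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
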